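\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\rn}{\varepsilon_\chi}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{Optimal mollifiers with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

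\begin{abstract}
We find the best non-vanishing proportion for central values of Dirichlet $L$-functions that several classes of mollifiers can give. \v Cech and Matom\"aki showed, on average over the modulus and under size and normalization conditions, that the balanced Michel--VanderKam mollifier is optimal among real two-piece mollifiers of Bui type. We remove every condition on the coefficients, enlarge the class, and allow any two lengths $Q^{\theta_1}$, $Q^{\theta_2}$ with $\theta_1+\theta_2<1$. We also prove optimality for each individual modulus $q$ and lengths $q^\theta$ with $\theta<1/4$ ($\theta<3/10$ for primes), and we compute in closed form the optimum over one-piece mollifiers of Bui type.
\end{abstract}

\maketitle

\section{Introduction}

A mollifier is a Dirichlet polynomial that evens out the size of an $L$-function across a family. Its length is dictated by the available moment estimates, but its coefficients are free, and one would like to know the best choice. We study this question for the central values of Dirichlet $L$-functions.

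For a primitive character $\chi$ we write $L=L(1/2,\chi)$ and let $\rn$ be the root number, so that $L=\rn\ov L$. We use two families. The \emph{single modulus family} consists of the primitive characters to a large modulus $q\not\equiv2\pmod 4$; here we put $Q=q$. The \emph{averaged family} consists of the primitive characters to all moduli, those of modulus $q$ having weight
\[
\Omega(q)=\Phi\Big(\frac qQ\Big)\frac q{\phi(q)},
\]
where $\Phi\ge0$ is a fixed non-zero smooth function supported in $[1/2,2]$. In both cases $\E$ is the normalized mean over the family. For functions $M,N$ of $\chi$ we put
\[
\Psi_N=\E\,LN,\qquad \Psi_{N,M}=\E\,LN\ov{LM},\qquad
\beta(N)=\frac{|\Psi_N|^2}{\Psi_{N,N}},\qquad
\rho(N,M)=\frac{|\Psi_{N,M}|^2}{\Psi_{N,N}\Psi_{M,M}},
\]
a quotient being $0$ if its denominator vanishes. By the Cauchy--Schwarz inequality, $L\ne0$ for a proportion at least $\beta(N)$ of the family, and $0\le\rho(N,M)\le1$. The standard mollifiers are
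\[
M_y=\sum_{m\le y}\frac{\mu(m)\chi(m)}{\sqrt m}\log\frac ym
\qquad\text{and}\qquad
M_{\theta_1,\theta_2}=\frac{M_{Q^{\theta_1}}+\ov{\rn}\,\ov{M_{Q^{\theta_2}}}}{\log Q}.
\]

For a single modulus, Iwaniec and Sarnak \cite{IS} used essentially $M_{q^\theta}$ with $\theta<1/2$, and Michel and VanderKam \cite{MV} used $M_{\theta,\theta}$ with $\theta<1/4$. Both choices give the limiting proportion $1/3$. Bui \cite{Bui} reached $0.3411$ by including terms $\ov\chi(a)\chi(b)$ with $a>1$. For prime moduli, Khan and Ngo \cite{KN} handled $M_{\theta,\theta}$ with $\theta<3/10$, which gives $3/8$, and Khan, Mili\'cevi\'c and Ngo \cite{KMN} obtained $5/13$ by taking $\theta_1\ne\theta_2$. For general moduli, Qin and Wu \cite{QW} obtained $7/19$, and Durkan and Pearce-Crump \cite{DPC} obtained $3/8$. In the averaged family, the work of Pratt \cite{Pratt} allows $M_{\theta,\theta}$ with $\theta<1/2$.

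Less is known about optimality. Among polynomials in $\chi(b)$ of length $q^\theta$, $\theta<1/2$, with first coefficient $1$ and the others $O(q^\epsilon)$, the Iwaniec--Sarnak choice is the best. This follows from an argument of Soundararajan \cite[Proposition B]{Rad}, and \v Cech and Matom\"aki gave another proof in \cite{CM}. The main theorem of \cite{CM} concerns the averaged family and the mollifiers
\begin{equation}\label{eq:CMclass}
N=\sum_{ab\le Q^\theta}\frac{x_{a,b}\ov\chi(a)\chi(b)}{\sqrt{ab}}+\ov{\rn}\sum_{ab\le Q^\theta}\frac{y_{a,b}\chi(a)\ov\chi(b)}{\sqrt{ab}}
\end{equation}
with $\theta<1/2$. It states that $\beta(N)\le\beta(M_{\theta,\theta})+\epsilon_1$ for any fixed $\epsilon_1>0$, provided that the coefficients are real and $z_{a,b}=x_{a,b}+y_{a,b}$ satisfies three conditions:
\begin{enumerate}[(a)]
\item $z_{a,b}\ll Q^\epsilon$;
\item $\sum|z_{a,b}|^2/(ab)\ll\exp\big(c(\log Q)^{3/5}(\log\log Q)^{-1/5}\big)$ with a small $c>0$;
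\item the main term of $\Psi_N$ has order $1$.
\end{enumerate}
Condition (b) is not needed under the quasi-Riemann hypothesis, a proof of which has since been released \cite{OAI}. We make no use of that result. Our main theorem is the following.

\begin{theorem}\label{thm:average}
Fix $\theta_1,\theta_2\ge0$ with $0<\theta_1+\theta_2<1$, and put $\theta_j'=\min\{\theta_j,1/2\}$. In the averaged family, let
\[
N=\sum_{a\le Q^{\theta_2'}}\sum_{b\le Q^{\theta_1}}\frac{x_{a,b}\ov\chi(a)\chi(b)}{\sqrt{ab}}
+\ov{\rn}\sum_{a\le Q^{\theta_1'}}\sum_{b\le Q^{\theta_2}}\frac{y_{a,b}\chi(a)\ov\chi(b)}{\sqrt{ab}}.
\]
Then, uniformly for all complex numbers $x_{a,b}$ and $y_{a,b}$,
\begin{equation}\label{eq:main}
\beta(N)=\frac{\theta_1+\theta_2}{1+\theta_1+\theta_2}\,\rho(N,M_{\theta_1,\theta_2})+o(1)\qquad(Q\to\infty).
\end{equation}
In particular
\[
\sup_N\beta(N)=\beta(M_{\theta_1,\theta_2})+o(1)=\frac{\theta_1+\theta_2}{1+\theta_1+\theta_2}+o(1).
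\]
\end{theorem}

For $\theta_1=\theta_2=\theta$ this is the theorem of \v Cech and Matom\"aki with no hypothesis on the coefficients, and with $ab\le Q^\theta$ relaxed to $a,b\le Q^\theta$. Thus $ab$ may now be almost as large as $Q$. The theorem also covers the unbalanced case, including the Iwaniec--Sarnak mollifier of any length $Q^{\theta_1}$ with $\theta_1<1$. Moreover, \eqref{eq:main} gives uniqueness: $N$ is nearly optimal only if $LN$ is close in mean square to a multiple of $LM_{\theta_1,\theta_2}$.

\v Cech and Matom\"aki expressed the hope that their theorem could be proved without the average over $q$ when $\theta<1/4$. We confirm this, and go further for primes.

\begin{theorem}\label{thm:single}
Fix $0<\theta<1/4$. In the single modulus family we have, uniformly for all $N$ of the form \eqref{eq:CMclass} with complex coefficients,
\[
\beta(N)=\frac{2\theta}{1+2\theta}\,\rho(N,M_{\theta,\theta})+o(1)\qquad(q\to\infty).
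\]
For prime $q$ the same holds when $0<\theta<3/10$.
\end{theorem}

In Theorem~\ref{thm:average} the range of $a$ in each piece is tied to the length of the \emph{other} piece. Bui's result, and the discussion in \cite[Section 10]{CM}, show why such a restriction is to be expected. It is noted in \cite{CM} that the best mollifier of Bui's shape was not known. We determine what it achieves.

\begin{theorem}\label{thm:Bui}
Fix $0<\theta<1/2$. In the single modulus family, the supremum of $\beta(N)$ over all $N=\sum_{ab\le q^\theta}x_{a,b}\ov\chi(a)\chi(b)/\sqrt{ab}$ with complex coefficients is $\mathcal B(\theta)+o(1)$, where
\[
\mathcal B(\theta)=\int_0^\theta\frac{{}_2F_1\big(1-\frac1{\sqrt2},1-\frac1{\sqrt2};2;2t^2\big)}{(1+\sqrt2\,t)^{\sqrt2}}\,dt
=\theta-\theta^2+\frac76\theta^3-\frac{17}{12}\theta^4+\cdots.
\]
\end{theorem}

We have $\mathcal B(1/2)=0.34137\ldots$, so Bui's $0.3411$ is within $0.0003$ of the limit for this class.

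\begin{remark}
One would like to have Theorem~\ref{thm:single} for all $\theta<1/2$, and Theorem~\ref{thm:average} with $\theta_j'=\theta_j$ also when $\theta_j>1/2$. We prove neither. In both cases only moment estimates are missing: Theorem~\ref{thm:general} below already covers these ranges.
\end{remark}

We keep two ideas from \cite{CM}. Optimality of $M$ follows if $\Psi_{N,M}$ is proportional to $\Psi_N$, and this is easier to verify when $M$ is slightly longer than $N$. To these we add two ingredients. First, we bound the coefficients of $N$ in terms of $\Psi_{N,N}$, without evaluating $\Psi_{N,N}$. This controls the possible cancellation between the two pieces of $N$, which is the obstacle described in \cite[Remark 8.4]{CM}. Second, we estimate twisted moments in mean square over the twist $\ov\chi(a)\chi(b)$, with $a$ and $b$ both almost as large as $Q$.

Section~\ref{sec:general} states a general criterion, which is proved in Section~\ref{sec:generalproofs}. In Section~\ref{sec:reduction} we reduce Theorems~\ref{thm:average} and~\ref{thm:single} to four propositions on twisted moments. Section~\ref{sec:aux} collects tools, and the propositions are proved in Sections~\ref{sec:A}--\ref{sec:D}. Theorem~\ref{thm:Bui} is proved in Section~\ref{sec:Bui}.

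Throughout, $\epsilon>0$ is arbitrarily small and may change by a bounded factor from line to line. Integer parameters are $Q^{O(1)}$, so the divisor function $\tau$ is $O(Q^\epsilon)$. We write $\phi^*(q)$ for the number of primitive characters modulo $q$, and we put $\mathrm e(x)=\exp(2\pi ix)$, $\Phi_1(x)=x\Phi(x)$ and $\nu(n)=\sum_{p\mid n}(\log p)/(p-1)$.

\section{General results}\label{sec:general}

Let $\Pp(A,B)$ be the span of the monomials $\ov\chi(a)\chi(b)$ with $a\le A$ and $b\le B$, and let $\Hh(Y)$ be the span of those with $ab\le Y$. We need a basis in which common factors of $a$ and $b$ have been cancelled.

For the averaged family, we view the monomials as functions of a completely multiplicative $\chi$ with $|\chi|\in\{0,1\}$. For squarefree $d$ put $\mathbf 1_d=\prod_{p\mid d}(1-|\chi(p)|^2)$. On characters modulo $q$ this is the indicator of $d\mid q$. The functions
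\[
E_{d,a,b}=\sqrt d\,\mathbf 1_d\,\ov\chi(a)\chi(b)\qquad(d\text{ squarefree},\ d,a,b\text{ pairwise coprime})
\]
with $da\le A$ and $db\le B$ form a basis of $\Pp(A,B)$. For a single modulus we use instead only the $E_{1,a,b}$ with $(ab,q)=1$. In both cases, for $C=\sum c_{d,a,b}E_{d,a,b}$ we put
\[
|C|_2=\Big(\sum|c_{d,a,b}|^2\Big)^{1/2},\qquad
c_q(a,b)=1_{(ab,q)=1}\sum_{d\mid q}\sqrt d\,c_{d,a,b}.
\]
Thus $C=\sum_{(a,b)=1}c_q(a,b)\ov\chi(a)\chi(b)$ on characters modulo $q$.

\begin{lemma}\label{le:product}
Let $X\in\Pp(A_1,B_1)$ and $X'\in\Pp(A_2,B_2)$. Then $XX'=\sum_{e\ge1}C_e$, where
\[
C_e\in\Pp(A_1A_2/e,B_1B_2/e)\qquad\text{and}\qquad\sum_ee^{-1/2}|C_e|_2\ll Q^\epsilon|X|_2|X'|_2.
\]
If one of the factors involves only $d=1$, then only $e=1$ occurs.
\end{lemma}

We model the family by a random completely multiplicative function $\X$, with expectation $\mathbf E$. The $\X(p)$ are independent. Each vanishes with probability $\g(p)$ and is otherwise uniform on the unit circle. Here $\g(p)=1_{p\mid q}$ for a single modulus, and $\g(p)=(p^2-p-1)/(p^3-p-1)$ for the averaged family. The expected main terms of $\E\,|L|^2C$, $\E\,LC$ and $\E\,L^2C$ are
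\begin{gather*}
\M_0(C)=\E\,\frac{\phi(q)}q\sum_{a,b}\frac{c_q(a,b)}{\sqrt{ab}}(\mathcal L_q-\log ab),\qquad\mathcal L_q=\log q+2\nu(q)+c_0,\\
\M_1(C)=\sum_n\frac{\mathbf E\,\X(n)C(\X)}{\sqrt n},\qquad
\M_2(C)=\E\sum_a\frac{\tau(a)c_q(a,1)}{\sqrt a},
\end{gather*}
where $c_0$ is a real constant whose value plays no role.

\begin{lemma}\label{le:count}
For each fixed smooth real function $h$ on $(0,\infty)$ there is a real constant $\langle h\rangle$, with $\langle1\rangle=1$, such that for $Z\le Q$ and $C\in\Pp(Z,Z)$,
\[
\E\,h\Big(\frac qQ\Big)\sum_a\frac{c_q(a,1)}{\sqrt a}=\langle h\rangle\M_1(C)+O(Q^{\epsilon-1}Z|C|_2).
\]
\end{lemma}

The following criterion applies to both families.

\begin{theorem}\label{thm:general}
Fix $\theta_1,\theta_2\ge0$ with $0<\theta_1+\theta_2<1$. For $j=1,2$ let $\V_j\supset\Pp(1,Q^{\theta_j})$ be a sum of boundedly many spaces $\Pp(A,B)$ with $A\le Q^{\theta_{3-j}}$ and $B\le Q^{\theta_j}$. Suppose that there are fixed $\eta_0,\delta>0$ such that
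\begin{align}
\E\,LX_j\ov{X_j'}&=\M_1(X_j\ov{X_j'})+O(Q^{-\delta}),\label{H1}\\
\E\,\rn LX_1X_2&=O(Q^{-\delta}),\label{H2}\\
\E\,|L|^2X_j\ov{Y_j}&=\M_0(X_j\ov{Y_j})+O(Q^{-\delta}),\label{H3}\\
\E\,L^2X_jY_{3-j}&=\M_2(X_jY_{3-j})+O(Q^{-\delta})\label{H4}
\end{align}
for $j=1,2$ and all $Y_j\in\Pp(1,Q^{\theta_j+\eta_0})$ and $X_j,X_j'\in\V_j+\Pp(1,Q^{\theta_j+\eta_0})$ of norm $|\cdot|_2\le1$. Then \eqref{eq:main} holds uniformly for all $N=X_1+\ov{\rn}\,\ov{X_2}$ with $X_j\in\V_j$.
\end{theorem}

\section{Proofs of the general results}\label{sec:generalproofs}

\begin{proof}[Proof of Lemma~\ref{le:product}]
The product $E_{d_1,a_1,b_1}E_{d_2,a_2,b_2}$ vanishes unless $(d_1d_2,a_1a_2b_1b_2)=1$. In that case put $e=(d_1,d_2)$, $g=(a_1,b_2)(a_2,b_1)$, $a=a_1a_2/g$ and $b=b_1b_2/g$. The product equals
\[
\sum_{f\mid g,\ (f,ab)=1}\mu(f)\sqrt{e/f}\,E_{fd_1d_2/e,\,a,\,b}\ \in\ \Pp(A_1A_2/e,B_1B_2/e),
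\]
with only $f=1$ present for a single modulus. Let $C_{e,g}$ be the part of $XX'$ with given $e$ and $g$. Each basis element arises in it in $O(Q^\epsilon)$ ways, and $eg$ divides both $d_1a_1b_1$ and $d_2a_2b_2$. Hence $|C_{e,g}|_2\ll Q^\epsilon\sqrt e\,|X_{(eg)}|_2|X'_{(eg)}|_2$, where the subscript $(k)$ selects the terms with $k\mid dab$. Since $\sum_k|X_{(k)}|_2^2\ll Q^\epsilon|X|_2^2$, the Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:count}]
For a single modulus there is nothing to prove. In the averaged family, the modulus $q$ has total weight $Q\Phi_1(q/Q)\phi^*(q)/\phi(q)$. We have $\phi^*/\phi=1*\sigma$, where $\sigma$ is multiplicative with $\sigma(p)=-1/(p-1)$, $\sigma(p^2)=1/(p^2-p)$ and $\sigma(p^k)=0$ for $k\ge3$. Opening the convolution and using M\"obius inversion, we find for squarefree $d$ coprime to $a$ that
\[
\E\,h(q/Q)1_{d\mid q}1_{(a,q)=1}=\frac{\int h\Phi_1}{\int\Phi_1}\prod_{p\mid d}\g(p)\prod_{p\mid a}(1-\g(p))+O(Q^{\epsilon-1}).
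\]
Now multiply by $c_{d,a,1}\sqrt{d/a}$ and sum over $d,a\le Z$.
\end{proof}

The same computation shows that the averaged family has total weight $\asymp Q^2$. In particular $\E\,1_{d\mid q}\ll1/d$ there.

For the rest of this section we assume the hypotheses of Theorem~\ref{thm:general}, with $\eta_0$ small. Note that $LN=LX_1+\ov{LX_2}$. The next lemma takes the place of conditions (a)--(c).

\begin{lemma}\label{le:coercive}
We have $|X_1|_2+|X_2|_2\ll\exp\big((\log Q)^{0.52}\big)\Psi_{N,N}^{1/2}$.
\end{lemma}

\begin{proof}
Put $K=\exp((\log Q)^{0.51})$. Let $\mathsf B$ be the matrix with entries $(m/n)^{1/2}1_{m\mid n}$ for $n,m\le Q^2$, which is familiar from the resonance method \cite{Sound}. With $\lambda=\sqrt{\log Q}$ and $\omega$ counting prime divisors,
\[
\Big|\sum_{k\mid n}\frac{x_{n/k}}{\sqrt k}\Big|^2\le\sum_{k\mid n}\lambda^{-\omega(k)}\cdot\sum_{k\mid n}\frac{\lambda^{\omega(k)}}k|x_{n/k}|^2.
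\]
The first factor is $\exp(O(\lambda))$, and $\sum_{k\le Q^2}\lambda^{\omega(k)}/k\le\exp(O(\lambda\log\log Q))$. So $\mathsf B$ has norm $O(K)$. Writing $\|C\|^2=\mathbf E|C(\X)|^2$, we draw three consequences for $C\in\V_j$.

(i) \emph{The norms $\|C\|$ and $|C|_2$ agree up to a factor $K^{O(1)}$.} For a single modulus they are equal. Otherwise, the functions
\[
E^\circ_{d,a,b}=\sqrt d\prod_{p\mid d}(\mathbf 1_p-\g(p))\,\ov\chi(a)\chi(b)
\]
are orthogonal in the model, with norms between two fixed powers of $\log Q$. Since $\g(p)\le1/p$, both transition matrices between the bases $E$ and $E^\circ$ are dominated by $\mathsf B^T$, acting on the variable $d$.

(ii) \emph{If $|\alpha_n|\le1$, then $\|C\sum_{n\le Q}\alpha_n\chi(n)/\sqrt n\|\ll K^2\|C\|$.} Condition on the set of primes at which $\X$ vanishes. The non-zero monomials with $(a,b)=1$ are then orthonormal. Multiplication by $\chi(n)$ sends $(a,b)$ to $(a/n_1,bn/n_1)$, where $n_1=(a,n)$. So the relevant matrix is dominated by $\mathsf B^T\otimes\mathsf B$.

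(iii) \emph{We have $\E|C|^2\ll K^2|C|_2^2$.} As $\theta_1+\theta_2<1$, distinct fractions $b/a$ in $C$ are distinct modulo $q$. Hence $\sum_{\chi\bmod q}|C|^2=\phi(q)\sum|c_q(a,b)|^2$. For a single modulus we use $\phi(q)\ll\phi^*(q)\log q$. For the averaged family we obtain
\[
\E|C|^2\ll\sum_{a,b}\sum_{q\le2Q}\Big(\sum_{d\mid q}(d/q)^{1/2}|c_{d,a,b}|\Big)^2\ll K^2|C|_2^2.
\]

Let $T$ be the operator on $\V_1$ that multiplies by $\sum_{n\le Q}\chi(n)/\sqrt n$ and then projects orthogonally onto $\V_1$ in the model. Terms with $n>Q$ would project to zero, so $\M_1(X'\ov X)=\langle TX',X\rangle$ for $X,X'\in\V_1$. We claim that $T$ is invertible and $\|T^{-1}\|\le K^{O(1)}$.

Write $\V_1=\sum_i\Pp(A_i,B_i)$ with $A_i$ increasing and $B_i$ decreasing, and put $A_0=0$. Then $\V_1$ is the orthogonal sum of the spaces $\mathcal W_i$ spanned by the $E^\circ_{d,a,b}$ with $A_{i-1}<da\le A_i$ and $db\le B_i$. Multiplication by $\chi(p)$ takes the index $(d,a,b)$ to
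\begin{itemize}
\item $(d,a,bp)$ if $p\nmid da$, and $(d/p,a,bp)$ if $p\mid d$;
\item $(d,a/p,b)$ if $p^2\mid a$, and a combination of $(d,a/p,b)$ and $(dp,a/p,b)$ if $p\,\|\,a$.
\end{itemize}
Thus $da$ never increases and $db$ never decreases. It follows that $T$ is block triangular, and that a basis vector which leaves $\mathcal W_i$ never returns. So the compression of $\chi(n)$ to $\mathcal W_i$ is completely multiplicative in $n$, and the $i$th diagonal block of $T$ is inverted by the compression of $\sum_{n\le Q}\mu(n)\chi(n)/\sqrt n$. There are boundedly many blocks, so the claim follows from (ii).

Take $X'=T^{-1}X_1$, so that $|X'|_2\le K^{O(1)}\|X_1\|$. By the functional equation, \eqref{H1} and \eqref{H2},
\[
\E\,\ov{LN}\,\rn X'=\E\,LX'\ov{X_1}+\E\,\rn LX'X_2=\|X_1\|^2+O\big(Q^{-\delta}|X'|_2(|X_1|_2+|X_2|_2)\big).
\]
By (iii) the left side is $O(K\Psi_{N,N}^{1/2}|X'|_2)$. Hence
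\[
|X_1|_2\le K^{O(1)}\big(\Psi_{N,N}^{1/2}+Q^{-\delta}(|X_1|_2+|X_2|_2)\big).
\]
Conjugating $LN$ exchanges $X_1$ and $X_2$, so $|X_2|_2$ satisfies the same bound. Adding the two proves the lemma.
\end{proof}

We also need two known evaluations. By \cite[Lemma 6.2]{CM}, which rests on the Vinogradov--Korobov zero-free region, for $k\le x^{O(1)}$ and $u\ll\log x$ we have
\begin{equation}\label{eq:mobius}
\sum_{\substack{m\le x\\(m,k)=1}}\frac{\mu(m)}m\log\frac xm\,(u-\log m)=\frac k{\phi(k)}\big(u+\log x-2\gamma-2\nu(k)\big)+O\big(e^{-(\log x)^{0.59}}\big).
\end{equation}
Secondly, for $y=Q^\vartheta$ with fixed $0\le\vartheta\le1$,
\begin{equation}\label{eq:ISmoment}
\M_0(|M_y|^2)=(\vartheta(1+\vartheta)+o(1))\log^2Q.
\end{equation}
Indeed, for a single modulus $r$ and $r^\epsilon\le y\le r^{1/2-\epsilon}$ one has $\E|LM_y|^2\sim\log y\log(ry)$; see \cite{MV}, \cite[Proposition 4.2]{CM} and, for odd characters, \cite[Section 4]{DPC}. Apply this with $r=q^3$ and $r=q^4$, together with Proposition~\ref{prop:D}(i), whose proof is independent of this section. The term of $\M_0(|M_y|^2)$ belonging to $q$ is an affine function of $\mathcal L_q$, and its coefficients depend only on $y$ and the primes dividing $q$. We now know that this function equals $(\mathcal L+\log y)\log y+o(\log^2q)$ at $\mathcal L=\mathcal L_{q^3}$ and at $\mathcal L=\mathcal L_{q^4}$. The same then holds for all $\mathcal L\ll\log q$, which gives \eqref{eq:ISmoment}.

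\begin{proof}[Proof of Theorem~\ref{thm:general}]
Put $\theta=\theta_1+\theta_2$. For fixed $0\le\eta\le\eta_0$ let $y_j=Q^{\theta_j+\eta}$, $t=\theta+2\eta$ and $M^{(\eta)}=M_{\theta_1+\eta,\theta_2+\eta}$. We have $\M_1(M_y)=\log y$ and $\M_2(M_{y_1}M_{y_2})=\log y_1\log y_2$. So the hypotheses and \eqref{eq:ISmoment} give
\begin{equation}\label{eq:Mmoments}
\Psi_{M^{(\eta)}}=t+o(1),\qquad\Psi_{M^{(\eta)},M^{(\eta)}}=t(1+t)+o(1).
\end{equation}

Now let $\eta>0$. Then $\Psi_{N,M^{(\eta)}}\log Q=S_1+\ov{S_2}$, where by \eqref{H3} and \eqref{H4}
\[
S_j=\M_0(X_j\ov{M_{y_j}})+\M_2(X_jM_{y_{3-j}})+O(Q^{-\delta/2}|X_j|_2).
\]
Fix $q$ and a monomial $\ov\chi(a)\chi(b)$ of $X_1$ with $(a,b)=(ab,q)=1$. Write the variable of $M_{y_1}$ as $gm$, where $g$ is its greatest common divisor with $b$. The contribution of the monomial to $\M_0$ is
\[
\frac{\phi(q)}{q\sqrt{ab}}\sum_{g\mid b}\mu(g)\sum_{\substack{m\le y_1/g\\(m,bq)=1}}\frac{\mu(m)}m\log\frac{y_1}{gm}\Big(\mathcal L_q-\log\frac{ab}g-\log m\Big).
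\]
Since $y_1/g\ge Q^\eta$, we may apply \eqref{eq:mobius}. Its main term does not depend on $g$, so this equals
\[
\frac{1_{b=1}}{\sqrt a}\Big(\log\frac{qy_1}a+c_0-2\gamma\Big)+O\Big(\frac{\tau(b)}{\sqrt{ab}}e^{-(\log Q)^{0.58}}\Big).
\]
Since $a\le y_2$, the contribution to $\M_2$ is exactly
\[
\frac{1_{b=1}}{\sqrt a}\sum_{m\mid a}\mu(m)\tau(a/m)\log\frac{y_2}m=\frac{1_{b=1}}{\sqrt a}\log(ay_2).
\]
The terms $\log a$ cancel in the sum. We average over $q$, using Lemma~\ref{le:count} for the main term. For the error term we use $\sum|c_{d,a,b}|\tau(b)/\sqrt{dab}\ll|X_1|_2\log^3Q$, where $c_{d,a,b}$ are the coefficients of $X_1$. The same argument applies to $X_2$, and we get
\[
S_j=\big(\log(Qy_1y_2)+\langle\log\rangle+c_0-2\gamma\big)\M_1(X_j)+O\big(e^{-(\log Q)^{0.57}}|X_j|_2\big).
\]
By \eqref{H1} with $X'_j=1$, Lemma~\ref{le:coercive} and the bound $|\Psi_N|\le\Psi_{N,N}^{1/2}$, it follows that
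\begin{equation}\label{eq:proportional}
\Psi_{N,M^{(\eta)}}=(1+t)\Psi_N+o\big(\Psi_{N,N}^{1/2}\big)
\end{equation}
uniformly in $N$. Taking $N=M^{(0)}$ and using \eqref{eq:Mmoments}, we find that
\[
\E|LM^{(\eta)}-LM^{(0)}|^2=2\eta(1+2\eta)+o(1).
\]
As $\eta>0$ is arbitrary, \eqref{eq:proportional} therefore holds for $\eta=0$ too. Together with \eqref{eq:Mmoments} this gives \eqref{eq:main}.
\end{proof}

\section{Reducing the proofs of Theorems~\ref{thm:average} and~\ref{thm:single} to twisted moments}\label{sec:reduction}

Fix a smooth real function $V$ that equals $1$ on $[0,1]$, vanishes on $[2,\infty)$ and satisfies $\int_0^\infty V(u)u^{-1/2}du=0$. Its Mellin transform thus has $\widetilde V(1/2)=0$. Put
\[
P_x=\sum_n\frac{\chi(n)}{\sqrt n}V\Big(\frac nx\Big).
\]
Let $\chi$ be primitive modulo $q>1$, with $\chi(-1)=(-1)^\kappa$. Mellin inversion and the functional equation give
\begin{equation}\label{eq:AFE}
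L=P_x+\rn P_x^*,\qquad P_x^*=\sum_h\frac{\ov\chi(h)}{\sqrt h}\,\frac1{2\pi i}\int_{(\epsilon)}G_\kappa(s)\Big(\frac q{hx}\Big)^sds,
\end{equation}
where $G_\kappa$ is holomorphic for $\re s>0$ and decays rapidly on vertical lines. The terms with $h>Q^{1+\epsilon}/x$ contribute $O(Q^{-100})$. In particular $L=P_x+O(Q^{-100})$ for $x\ge Q^{1+\epsilon}$.

The first three propositions concern the averaged family. In all of them $H,Z\ge1$, $HZ\le Q$ and $C\in\Pp(Z,Z)$.

\begin{proposition}\label{prop:A}
For a suitable constant $c_0$ we have
\[
\E\,|L|^2C=\M_0(C)+O\big(Q^\epsilon(Z/Q)^{1/2}|C|_2\big).
\]
\end{proposition}

\begin{proposition}\label{prop:B}
For $1\le x\le HQ$ and $0\le\re s\le1$ we have
\[
\E\,(q/Q)^s\chi(\pm1)\rn P_xC\ll(1+|s|)^{O_\epsilon(1)}Q^\epsilon(HZ/Q)^{1/2}|C|_2.
\]
\end{proposition}

\begin{proposition}\label{prop:C}
Let $i\in\{1,2\}$ and $1\le x^i\le HQ$, and write $P_x^i=\sum_n\lambda(n)\chi(n)/\sqrt n$. Then
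\[
\E\,P_x^iC=\E\sum_a\frac{\lambda(a)c_q(a,1)}{\sqrt a}+O\big(Q^\epsilon(HZ/Q)^{1/2}|C|_2\big).
\]
\end{proposition}

\begin{proposition}\label{prop:D}
In the single modulus family the following hold.
\begin{enumerate}[(i)]
\item For a suitable constant $c_0$, for $Y\le q$ and for $C\in\Hh(Y)$, both $\E\,LC-\M_1(C)$ and $\E\,|L|^2C-\M_0(C)$ are $O(q^\epsilon(Y/q)^{1/4}|C|_2)$.
\item Fix $\theta<1/4$, or $\theta<3/10$ if $q$ is prime. There is $\delta>0$ such that, for $X,X'\in\Hh(q^\theta)$ with $|X|_2,|X'|_2\le1$,
\[
\E\,L^2XX'=\M_2(XX')+O(q^{-\delta}),\qquad\E\,\rn LXX'\ll q^{-\delta}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:average} assuming Propositions~\ref{prop:A}--\ref{prop:C}]
We apply Theorem~\ref{thm:general} with
\[
\V_j=\Pp(Q^{\theta'_{3-j}},Q^{\theta_j}),\qquad\eta_0=(1-\theta_1-\theta_2)/10.
\]
Put $Z=Q^{1-8\eta_0}$ and $x'=Q^{1+\eta_0/4}$, so that $L$ may be replaced by $P_{x'}$.

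By Lemma~\ref{le:product}, each product in \eqref{H1}--\eqref{H3} is a sum of polynomials $C_e\in\Pp(Z/e,Z/e)$ with $\sum e^{-1/2}|C_e|_2\ll Q^\epsilon$. We apply the propositions to each $C_e$, with $Z/e$ in place of $Z$. Then \eqref{H1} follows from Proposition~\ref{prop:C} and Lemma~\ref{le:count}, \eqref{H2} from Proposition~\ref{prop:B}, and \eqref{H3} from Proposition~\ref{prop:A}.

For \eqref{H4}, the polynomial $C=X_jY_{3-j}$ lies in $\Pp(Q^{1/2},Z)$ and has $|C|_2\ll Q^\epsilon$. With $x=Q^{1/2+\eta_0}$, formula \eqref{eq:AFE} gives
\[
L^2=P_x^2+\rn P_x^*(P_x+L).
\]
Proposition~\ref{prop:C} with $H=Q^{2\eta_0}$ shows that $\E\,P_x^2C=\M_2(C)+O(Q^{-\eta_0})$, since $\lambda(a)=\tau(a)$ for $a\le x$. In the other term we truncate $P_x^*$ at $h\le Q^{1/2-\eta_0/2}$, move the integral outside, and write $G_\kappa$ as a combination of $1$ and $\chi(-1)$. By Lemma~\ref{le:product}, the polynomial $C\sum_h\ov\chi(h)h^{-1/2-s}$ lies in $\Pp(Q^{1-\eta_0/2},Q^{1-\eta_0/2})$ and has norm $O(Q^\epsilon)$. Proposition~\ref{prop:B} with $H=Q^{\eta_0/4}$ now bounds this term by $Q^{\epsilon-\eta_0/8}$.
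\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single} assuming Proposition~\ref{prop:D}]
Take $\theta_1=\theta_2=\theta$ and, for a large fixed integer $I$,
\[
\V_1=\V_2=\sum_{i=1}^I\Pp\big(q^{i\theta/I},q^{(I+1-i)\theta/I}\big),\qquad\eta_0=\theta/I.
\]
Then $\Hh(q^\theta)\subset\V_j\subset\Hh(q^{\theta+\eta_0})$. The hypotheses of Theorem~\ref{thm:general} follow from Lemma~\ref{le:product} and Proposition~\ref{prop:D}, with $\theta+\eta_0$ in place of $\theta$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Orthogonality}
Let $\mathcal G(\chi)$ be the Gauss sum. Then $\rn=i^{-\kappa}\mathcal G(\chi)/\sqrt q$, and $i^{-\kappa}$ is a linear combination of $1$ and $\chi(-1)$. For $(mn,q)=1$ we have (see \cite[Section 3]{IS})
\begin{align}
\sumstar_{\chi\bmod q}\chi(m)\ov\chi(n)&=\sum_{vw=q,\ w\mid m-n}\mu(v)\phi(w),\label{eq:orth}\\
\sumstar_{\chi\bmod q}\mathcal G(\chi)\chi(m)\ov\chi(n)&=\sum_{vw=q,\ (v,w)=1}\mu^2(v)\phi(w)\,\mathrm e\Big(\frac{n\ov{mv}}w\Big).\label{eq:orthG}
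\end{align}
We shall also use the identity
\begin{equation}\label{eq:weight}
\phi(w)\Omega(vw)=\frac Q{\phi(v)}\Phi_1\Big(\frac{vw}Q\Big)\sum_{f\mid(v,w)}\frac{\mu(f)}f.
\end{equation}

\subsection{Sums of incomplete Kloosterman sums}
The next lemma is due to Deshouillers and Iwaniec \cite[Theorem 12]{DI}. We state it as corrected in \cite{BFI}.

\begin{lemma}\label{le:DI}
Let $G$ be smooth and compactly supported in $(0,\infty)^2$. For any complex numbers $b_{m,r,s}$,
\[
\sum_{\substack{R<r\le2R\\S<s\le2S}}\sum_{m\le M}b_{m,r,s}\sum_{\substack{c,k\\(rk,sc)=1}}G\Big(\frac c{C_0},\frac k{D_0}\Big)\mathrm e\Big(\pm\frac{m\ov{rk}}{sc}\Big)\ll(C_0D_0MRS)^\epsilon\mathcal K\Big(\sum|b_{m,r,s}|^2\Big)^{1/2},
\]
where $\mathcal K^2=C_0S(RS+M)(C_0+D_0R)+C_0^2D_0S\sqrt{(RS+M)R}+D_0^2MR$.
\end{lemma}

\subsection{The large sieve for fractions}
In Lemmas~\ref{le:Young} and~\ref{le:LS},
\[
C(\psi)=\sum_{a,b\le Z,\ (a,b)=1}c_{a,b}\ov\psi(a)\psi(b),\qquad|C|_2^2=\sum|c_{a,b}|^2.
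\]
The following is Young's large sieve inequality \cite[Theorem 1.1]{Young} with $T=1$. The integral over $t$ in his statement is removed by Sobolev's inequality.

\begin{lemma}\label{le:Young}
For $k\in\mathbb N$ and $R\ge1$,
\[
\sum_{r\le R,\ (r,k)=1}\ \sumstar_{\psi\bmod r}\ \sum_{\psi'\bmod k}|C(\psi\psi')|^2\ll(RkZ)^\epsilon(R^2k+Z^2)|C|_2^2.
\]
\end{lemma}

Let $\lambda(n)$ be the coefficients of $P_x$ or of $P_x^2$, as in Proposition~\ref{prop:C}, and put
\[
F(\psi;e,v,t)=\sum_{e\mid n,\ (n,v)=1}\frac{\lambda(n)\psi(n/e)}{n^{1/2+it}}.
\]

\begin{lemma}\label{le:LS}
We have $F(1;e,v,0)\ll Q^\epsilon e^{-1/2}$. Moreover
\[
\sum_{w\le W,\ D\mid w}\frac1{\phi(w)}\sum_{\psi\bmod w}|F(\psi;e,v,t)C(\psi)|\ll\frac{Q^\epsilon(1+|t|)^{O(1)}}{\sqrt e}\Big(\frac WD+Z\Big)|C|_2,
\]
where principal characters are omitted unless $t=0$.
\end{lemma}

\begin{proof}
The condition $e\mid n_1n_2$, $(n_1n_2,v)=1$ is a signed sum of $O(Q^\epsilon)$ conditions $e_1\mid n_1$, $e_2\mid n_2$ with $e\mid e_1e_2$. Also
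\[
\sum_m\frac{\psi(m)}{m^{1/2+it}}V\Big(\frac{e_jm}x\Big)=\frac1{2\pi i}\int_{(\epsilon)}\widetilde V(z)\Big(\frac x{e_j}\Big)^zL(\tfrac12+it+z,\psi)\,dz.
\]
For principal $\psi$ and $t=0$ no pole is crossed, because $\widetilde V(1/2)=0$. This proves the first claim. It also reduces the second to the same bound with $F$ replaced by $e^{-1/2}(1+|L(\frac12+\epsilon+it,\psi)|^2)$.

Write $w=ru$, where $r$ is the conductor of $\psi$. Fix $u$, put the condition $(ab,u)=1$ into the coefficients, and let $r\asymp R\ll W/u$. Then $D'=D/(D,u)$ divides $r$. The part $k$ of $r$ composed of primes dividing $D'$ takes $O(Q^\epsilon)$ values, and $k\ge D'$. So by Lemma~\ref{le:Young} the sum of $|C(\psi)|^2$ is $\ll Q^\epsilon(R^2/D'+Z^2)|C|_2^2$. By the standard fourth moment bound for each modulus, the sum of $1+|L|^4$ is $\ll Q^\epsilon(1+|t|)^{O(1)}R^2/D'$. The Cauchy--Schwarz inequality leaves us with
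\[
\sum_{u\le W}\frac1u\Big(\frac{W(D,u)}{uD}+Z\Big)\ll Q^\epsilon\Big(\frac WD+Z\Big).\qedhere
\]
\end{proof}

This disposes of the large values of $v$ in \eqref{eq:orth} and \eqref{eq:orthG}.

\begin{lemma}\label{le:tail}
Expand the mean in Proposition~\ref{prop:B} by \eqref{eq:orthG}, or the mean in Proposition~\ref{prop:C} by \eqref{eq:orth}. For any $v_0>0$, the terms with $v>v_0$ contribute $O(Q^\epsilon(1/v_0+Z/Q)|C|_2)$.
\end{lemma}

\begin{proof}
We return to characters modulo $w$. In the first case we use $\phi(w)\mathrm e(n/w)=\sum_\psi\mathcal G(\psi)\ov\psi(n)$ and $|\mathcal G(\psi)|\le\sqrt w$. Put $C_{d,v}(\psi)=\sum_{(ab,v)=1}c_{d,a,b}\ov\psi(a)\psi(b)$, a sum over $a,b\le Z/d$. The contribution is
\[
\ll Q^{\epsilon-2}\sum_d\sqrt d\sum_{v_0<v\le2Q}\ \sum_{\substack{w\le2Q/v\\d\mid vw}}\ \sum_{\psi\bmod w}|F(\psi;1,v,0)C_{d,v}(\psi)|.
\]
By Lemma~\ref{le:LS} this is
\[
\ll Q^\epsilon\sum_d\frac{|C_{d,1}|_2}{\sqrt d}\sum_{v_0<v\le2Q}\Big(\frac{(d,v)}{v^2}+\frac Z{Qv}\Big),
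\]
and the claim follows from $\sum_{v>v_0}(d,v)v^{-2}\ll\tau(d)/v_0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:A}}\label{sec:A}

Conrey, Iwaniec and Soundararajan \cite{CIS2} evaluated this moment when $C$ is the squared modulus of a Dirichlet polynomial. We need coefficients that do not factor. We therefore exchange the roles of $q$ and $b$, in the spirit of the reciprocity formulas of \cite{Conrey,Bettin}, using a Mellin--Barnes integral as in \cite{Kat}.

\subsection{Main terms}
Let $q>1$ and $(a,b)=(ab,q)=1$. A subscript $q$ on $\zeta$ or on an $L$-function means that the Euler factors at $p\mid q$ are omitted. For $\re s>1+\epsilon$, formula \eqref{eq:orth} gives
\[
\sumstar_{\chi\bmod q}L(s,\chi)L(s,\ov\chi)\ov\chi(a)\chi(b)=\frac{\phi^*(q)\zeta_q(2s)}{(ab)^s}+R(s;a,b)+R(s;b,a),
\]
where
\[
R(s;a,b)=\sum_{vw=q}\mu(v)\phi(w)\sum_{\substack{k,m,n\ge1,\ (mn,q)=1\\bm=an+kw}}(mn)^{-s}.
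\]
With $B$ the beta function,
\[
(mn)^{-s}=\frac1{2\pi i}\int_{(\epsilon)}B(z,s-z)\,b^sa^{-z}(kw)^{z-s}n^{-s-z}dz.
\]
The condition $(m,w)=1$ is automatic. We remove $(m,v)=1$ by a sum over $f\mid(m,v)$, and then $(f,w)=1$. What remains is $(n,q)=1$ and $bf\mid an+kw$. The number $g=(n,bf)=(k,bf)$ divides $b$. We divide it out and detect the congruence by characters:
\begin{gather}
R(s;a,b)=\sum_{vw=q}\frac{\mu(v)\phi(w)}{2\pi i}\int_{(\epsilon)}B(z,s-z)\,b^sa^{-z}w^{z-s}\mathcal D(s,z)\,dz,\label{eq:R}\\
\mathcal D(s,z)=\sum_{f\mid v}\mu(f)\sum_{g\mid b}\frac{g^{-2s}}{\phi(bf/g)}\sum_{\psi\bmod bf/g}\psi(-w)\ov\psi(a)L(s-z,\psi)L_q(s+z,\ov\psi).\notag
\end{gather}

We continue \eqref{eq:R} to $s=1/2$. Two poles, both from principal characters, cross the contour. The residue at $z=s-1$ vanishes, since it is a multiple of
\[
\sum_{vw=q}\mu(v)\frac{\phi(w)}w\sum_{f\mid v,\ (f,w)=1}\frac{\mu(f)}f=\frac{\phi(q)}q\sum_{v\mid q}\mu(v)=0.
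\]
At $z=1-s$ we use $\sum_{g\mid b}g^{1-2s}\prod_{p\mid b/g}(1-p^{1-2s})=1$. This pole adds $B(1-s,2s-1)\zeta(2s-1)(ab)^{s-1}$ times
\[
\frac{\phi(q)}q\sum_{vw=q}\mu(v)\phi(w)w^{1-2s}\prod_{p\mid v,\ p\nmid w}\Big(1-\frac{1-p^{1-2s}}{p-1}\Big)=\phi^*(q)q^{1-2s}\prod_{p\mid q}(1-p^{2s-2}),
\]
as one checks on prime powers. We get the same from $R(s;b,a)$, and $2B(1-s,2s-1)\zeta(2s-1)=-1/(2s-1)+O(1)$. So as $s\to1/2$, the sum of these residues and the diagonal term tends to
\[
\phi^*(q)\frac{\phi(q)}q\,\frac{\log q+2\nu(q)+c_0-\log ab}{\sqrt{ab}}
\]
for an absolute constant $c_0$. This gives $\M_0(C)$.

\subsection{Error terms}
Let $\Delta(d,a,b)$ be the contribution of the integral in \eqref{eq:R}, at $s=1/2$, to $\E\,1_{d\mid q}|L|^2\ov\chi(a)\chi(b)$. By symmetry and the Cauchy--Schwarz inequality it is enough to show that
\begin{equation}\label{eq:Agoal}
\sum_{d\le Z}\ \sum_{a,b\le Z/d}d\,|\Delta(d,a,b)|^2\ll Q^{\epsilon-1}Z.
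\end{equation}
The beta function decays exponentially, so we may fix $z$ and ignore powers of $1+|z|$. We remove $(w,a)=1$ by a sum over $j\mid(a,w)$. With $c=bf/g$ this gives
\[
\Delta(d,a,b)\ll Q^{-2}\sum_{v\le2Q}\sum_{f\mid v}\sum_{g\mid b}\sum_{j\mid a}\frac{\sqrt b}{g\phi(c)}\Big|\sum_{\psi\bmod c}\ov\psi(-a)L(\tfrac12-z,\psi)L(\tfrac12+z,\ov\psi)U_j(\psi)\Big|,
\]
where
\[
U_j(\psi)=\sum_{\substack{j\mid w,\ d\mid vw\\(w,b)=1}}\psi(w)w^{z-1/2}\phi(w)\Omega(vw)\sum_{e\mid vw}\frac{\mu(e)\ov\psi(e)}{e^{1/2+z}}
\]
does not depend on $a$. By \eqref{eq:weight} and M\"obius inversion, the terms with a given $e\le2Q$ form $O(Q^\epsilon)$ sums
\[
\frac Q{\phi(v)}\sum_{D\mid w}\psi(w)w^{z-1/2}\Phi_1(vw/Q)
\]
with coefficients $O(e^{-1/2})$, where $D$ is a multiple of $j$, $d/(d,v)$ and $e/(e,v)$. We apply Mellin inversion and move the resulting $L$-function to the critical line. Note that $\sum_{e\le2Q}e^{-1/2}[m,e/(e,v)]^{-\sigma}\ll Q^\epsilon m^{-\sigma}$ for $\sigma\in\{1/2,1\}$. We obtain $U_j=U_j'+U_j''$, where for any fixed $A$
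\[
U_j'(\psi)\ll\frac{Q^{1+\epsilon}}{v\sqrt j}\int_{\mathbb R}\frac{|L(\frac12+it,\psi)|}{(1+|t|)^A}dt,\qquad
U_j''(\psi)\ll1_{\psi\text{ principal}}\frac{Q^{3/2+\epsilon}(d,v)}{v^{3/2}d}.
\]
The residue $U_j''$ contributes $O(Q^{\epsilon-1/2}d^{-1}b^{-1/2})$ to $\Delta(d,a,b)$, which is acceptable in \eqref{eq:Agoal}.

For $U_j'$ we apply the Cauchy--Schwarz inequality in $v,f,g,j$, drop the condition $j\mid a$, and use $\sum_{a\le Z/d}|\sum_\psi\alpha_\psi\ov\psi(a)|^2\le(Z/d+c)\sum_\psi|\alpha_\psi|^2$. Since $b(Z/d+c)/(g^2c)\le2Z/d$, the contribution to $\sum_{a,b}|\Delta(d,a,b)|^2$ is
\[
\ll Q^{\epsilon-2}\frac Zd\sum_{g\le Z}\sum_{f\le2Q}\frac1f\sum_{b'\le Z/(dg)}m(b'f),
\]
where
\[
m(c)=\frac1c\sum_{\psi\bmod c}\ \sum_{\sigma\in\{\frac12,\frac12\pm\epsilon\}}\int_{\mathbb R}\frac{|L(\sigma+it,\psi)|^6}{(1+|t|)^A}dt.
\]
The classical large sieve gives $\sum_{c\le Y}m(c)\ll Y^{1+\epsilon}$ (compare \cite[Theorem 7.34]{IK}). So the contribution is $O(Q^{\epsilon-2}Z^2d^{-2})$, and \eqref{eq:Agoal} follows. \qed

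\section{Proof of Proposition~\ref{prop:B}}\label{sec:B}

We apply Lemma~\ref{le:DI} as in \cite{Pratt} and \cite[Section 9]{CM}, keeping track of $d$ and of the norm of the coefficients. Insert \eqref{eq:orthG}. By Lemma~\ref{le:tail} we may assume that $v\le(Q/Z)^{1/2}$. For $(v,w)=1$ we have $\Omega(vw)\phi(w)(vw)^{-1/2}=\Phi(vw/Q)(vw)^{1/2}/\phi(v)$. After a smooth dyadic partition of $P_x$, it is therefore enough to prove for each $v$ and $1\ll Y\ll HQ$ that
\begin{equation}\label{eq:Bgoal}
\sum_{(w,v)=1}\sum_{d\mid vw}\sqrt d\sum_{\substack{a,b,n\\(abn,vw)=1}}c_{d,a,b}\,G\Big(\frac{vw}Q,\frac nY\Big)\mathrm e\Big(\pm\frac{a\ov{bnv}}w\Big)\ll Q^{1+\epsilon}(HYZ)^{1/2}|C|_2.
\end{equation}
Here $G$ is smooth with fixed compact support in $(0,\infty)^2$. Its derivatives are bounded by powers of $1+|s|$, which we suppress.

Fix $d_1=(d,v)$ and write $d=d_1s_1$, so that $s_1\mid w$. Remove $(a,w)=1$ with a factor $\mu(f)$, writing $a=fm$ and $w=fs_1c$. The condition $(n,vw)=1$ becomes $(n,s_1c)=(n,vf)=1$, where $(v,f)=1$. Remove $(n,vf)=1$ with a factor $\mu(t)\mu(u)$, where $t\mid v$, $f=uf'$ and $n=tuk$. With $r=bvtu$, the phase is now
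\[
\mathrm e\Big(\pm\frac{m\ov{rk}}{s_1c}\Big),
\]
and the only arithmetic condition involving $c$ or $k$ is $(rk,s_1c)=1$.

Fix also $t$ and $f'$, restrict to dyadic ranges $s_1\asymp S$, $u\asymp U$, $r\asymp R$, and put $Z_1=Z/d_1$. We insert fixed smooth cutoffs in $c$ and $k$ and separate the variables in $G$ by Mellin inversion. The constant in Lemma~\ref{le:DI} involves only finitely many derivatives of the weight, so this is harmless. The lemma applies with
\[
C_0=\frac Q{vf'US},\qquad D_0=\frac Y{tU},\qquad M\ll\frac{Z_1}{f'US},\qquad R\ll\frac{Z_1vtU}S,
\]
and the sum over $u$ placed in the coefficients. By the divisor bound,
\[
\sum|b_{m,r,s_1}|^2\ll Q^\epsilon d_1S\sum_{d,a,b:\ f'\mid a}|c_{d,a,b}|^2.
\]
Since $RS+M\ll Z_1vtU$, $t\le v$ and $Zv^2\le Q$, we have
\[
\mathcal K^2\ll\frac{Z_1}{f'S}\big(Q^2+QYZv^2+Q^2Y+Y^2Zv\big)\ll\frac{HQ^2YZ}{d_1f'S}.
\]
Hence the left side of \eqref{eq:Bgoal} is
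\[
\ll Q^{1+\epsilon}(HYZ)^{1/2}\sum_{f'\le Z}\frac1{\sqrt{f'}}\Big(\sum_{d,a,b:\ f'\mid a}|c_{d,a,b}|^2\Big)^{1/2}.
\]
The sum over $f'$ is $O(Q^\epsilon|C|_2)$, by the Cauchy--Schwarz inequality and the divisor bound. \qed

\section{Proof of Proposition~\ref{prop:C}}\label{sec:C}

We switch to the complementary divisor, as in the asymptotic large sieve \cite{CIS1}. Inserting \eqref{eq:orth} produces the condition $w\mid bn-a$. The terms with $bn=a$ have $b=1$ and give the main term. Put $v_0=\frac14(Q/(HZ))^{1/2}$. The part of the main term with $v>v_0$ is
\[
\ll\frac{Q^\epsilon}{v_0}\sum_{d,a}\frac{|c_{d,a,1}|}{\sqrt{da}}\ll\frac{Q^\epsilon|C|_2}{v_0}.
\]
By Lemma~\ref{le:tail}, it remains to treat the terms with $v\le v_0$ and $bn\ne a$. We may suppose that $v_0\ge1$, so that $Z\le Q/16$. In these terms $w\ge2Z$, and therefore $bn>a$.

Let $g=(a,n)$, and replace $a,n$ by $ga,gn$. Then $(a,bn)=1$, and the conditions on $w$ become
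\[
w\mid bn-a,\qquad(w,g)=1,\qquad d\mid vw.
\]
Remove the second with a factor $\mu(j)$, where $j\mid g$, and apply \eqref{eq:weight}. Now $w$ runs over the multiples of $D=[f,j,d/(d,v)]$ that divide $bn-a$. We pass to the variable $l=D(bn-a)/w$. The terms in question are then
\begin{equation}\label{eq:Csum}
\ll\frac1Q\sum_{v\le v_0}\frac1{\phi(v)}\sum_{f\mid v}\sum_d\sqrt d\sum_g\sum_{j\mid g}|\Sigma|,
\end{equation}
where
\[
\Sigma=\sum_{\substack{a,b,n\\(a,n)=(gabn,v)=1}}c_{d,ga,b}\frac{\lambda(gn)}{\sqrt{gn}}\sum_{D\mid l}\frac1{\phi(l)}\sum_{\psi\bmod l}\psi(bn)\ov\psi(a)\,\Phi_1\Big(\frac{vD(bn-a)}{lQ}\Big).
\]
Since $b\le Z/d$ and $n\le4HQ$, only $l\ll DHZv/d$ occur.

\subsection{Non-principal characters}
Put $\xi_1=vDbn/(lQ)$ and $\xi_2=vDa/(lQ)\le1$. Mellin inversion, applied to $\Phi_1(\xi_1-\xi_2)V(\xi_2)$, gives
\[
\Phi_1(\xi_1-\xi_2)=\iint\Xi(t_1,t_2)\,\xi_1^{-it_1}\xi_2^{-\epsilon-it_2}\,dt_1\,dt_2
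\]
with $\Xi$ rapidly decaying. Remove $(a,n)=1$ with a factor $\mu(h)$. The sum over $n$ becomes $F(\psi;gh,v,t_1)$, and by Lemma~\ref{le:LS} the non-principal characters contribute
\[
\ll Q^\epsilon\frac{HZv}d\sum_h\frac1{\sqrt{gh}}\Big(\sum_{a,b:\ gh\mid a}|c_{d,a,b}|^2\Big)^{1/2}
\]
to $\Sigma$. Their contribution to \eqref{eq:Csum} is $O(Q^{\epsilon-1}HZv_0|C|_2)$, which is acceptable.

\subsection{Principal characters}
Write $l=Dk$, and use
\[
\frac1{\phi(Dk)}=\frac1{\phi(D)k}\sum_{e\mid k,\ (e,D)=1}\frac{\mu^2(e)}{\phi(e)},\qquad
\sum_{m\mid k}\frac{\Phi_1(Y/k)}k=\frac1m\int\Phi+O\Big(\min\Big\{\frac1m,\frac1Y\Big\}\Big).
\]
We find that the sum over $l$ equals
\[
\frac{1_{(D,abn)=1}}{\phi(D)}\Big(\mathfrak S_D\prod_{p\mid abn}\varrho(p)+O\Big(Q^\epsilon\Big(\frac Q{bn}\Big)^{1/2}\Big)\Big),\qquad\varrho(p)=\frac{1-1/p}{1+1/(p^2-p)},
\]
where $\mathfrak S_D\ll1$ depends only on $D$ and $\Phi$. Indeed, if $bn\ge Q$ then $Y=v(bn-a)/Q\gg bn/Q$. If $bn<Q$, then both the sum and its main term are $O(Q^\epsilon/\phi(D))$.

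The function $n\mapsto1_{(n,aD)=1}\prod_{p\mid n,\,p\nmid b}\varrho(p)$ has the form $\sum_{e\mid n}\sigma(e)$ with $\sum_e|\sigma(e)|e^{-1/2}\ll Q^\epsilon$. By the first claim of Lemma~\ref{le:LS}, the sum of the main term over $n$ is therefore $O(Q^\epsilon/D)$. The sum of the error term over $n$ is $O(Q^\epsilon(Q/b)^{1/2}/D)$. Finally, $1/D\le(d,v)/d$ and $\sum_{v\le Q}(d,v)/\phi(v)\ll Q^\epsilon$. So the principal characters contribute to \eqref{eq:Csum}
\[
\ll Q^{\epsilon-1/2}\sum_d\sum_{a,b\le Z/d}\frac{|c_{d,a,b}|}{\sqrt{db}}\ll Q^\epsilon(Z/Q)^{1/2}|C|_2.
\]
This completes the proof. \qed

\section{Proof of Proposition~\ref{prop:D}}\label{sec:D}

We begin with a mean square form of the usual bound for off-diagonal terms.

\begin{lemma}\label{le:offdiag}
Let $F=\sum_{mn\le U}\lambda(m,n)\chi(m)\ov\chi(n)/\sqrt{mn}$ with $\lambda(m,n)\ll q^\epsilon$, and let $C\in\Hh(Y)$. Then both $\E\,FC-\mathbf E\,F(\X)C(\X)$ and $\E\,\chi(-1)FC$ are $O(q^{\epsilon-1}Y^{1/2}(q+U)^{1/2}|C|_2)$.
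\end{lemma}

\begin{proof}
After cancelling common factors we may assume that $(m,n)=(mn,q)=1$. By \eqref{eq:orth} we must bound, for each $w\mid q$ and with weight $wq^{\epsilon-1}$, the terms in which $bm\mp an$ is a non-zero multiple of $w$. Restrict to dyadic ranges $a\asymp A$, $b\asymp B$, $m\asymp U_1$, $n\asymp U_2$, and let $r(a,b)$ be the number of solutions $(m,n)$.

Solutions exist only if $w\ll BU_1+AU_2$. Counting the pairs $(bm,an)$ therefore gives $\sum r(a,b)\ll q^\epsilon ABU_1U_2/w$. For given $(a,b)$, two solutions satisfy $w\mid mn'-m'n$, so the fractions $m/n$ are spaced by $\gg w/U_2^2$. Thus $r(a,b)\ll1+U_1U_2/w$. It follows that
\[
\frac wq\sum_{a,b}\frac{|c_{1,a,b}|\,r(a,b)}{\sqrt{U_1U_2}}\ll q^\epsilon\,\frac wq\Big(\frac Yw\Big(1+\frac Uw\Big)\Big)^{1/2}|C|_2.\qedhere
\]
\end{proof}

\subsection{Proof of part (i)}
For $L$ we apply the lemma to $P_{q^{1+\epsilon}}$. For $|L|^2$ we use
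\[
|L|^2=2\sum_{m,n}\frac{\chi(m)\ov\chi(n)}{\sqrt{mn}}W_\kappa\Big(\frac{mn}q\Big),\qquad
W_\kappa(u)=\frac1{2\pi i}\int_{(1)}\frac{\Gamma(\frac14+\frac{\kappa+s}2)^2}{\Gamma(\frac14+\frac\kappa2)^2}(\pi u)^{-s}\frac{ds}s,
\]
and write $2W_\kappa=(W_0+W_1)+\chi(-1)(W_0-W_1)$. The lemma applies with $U=q^{1+\epsilon}$. The diagonal term for $\ov\chi(a)\chi(b)$ is $(ab)^{-1/2}$ times
\[
\sum_{(l,q)=1}\frac{(W_0+W_1)(abl^2/q)}l=\frac{\phi(q)}q(\mathcal L_q-\log ab)+O\big(q^\epsilon(ab/q)^{1/4}\big),
\]
as one sees by moving the contour to $\re s=-1/4$. This proves (i).

\subsection{Proof of part (ii)}
Put $R=q^{1/2}$ if $\theta<1/4$, and $R=q^{3/5}$ otherwise. Then $q^{2\theta}/R$ is a negative power of $q$. By \eqref{eq:AFE} and its analogue for $L^2$, up to negligible errors,
\[
L^2=\sum_n\frac{\tau(n)\chi(n)}{\sqrt n}V\Big(\frac{nR}{q^2}\Big)+\rn^2D_1,\qquad\rn L=\rn P_{q/R}+\rn^2D_2.
\]
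Here each $D_j$ is a sum of two terms $\chi(\pm1)D$, where $D=\sum_{h\le Rq^\epsilon}\alpha_h\ov\chi(h)/\sqrt h$ and $\alpha_h\ll q^\epsilon$. By Lemmas~\ref{le:product} and~\ref{le:offdiag}, the first part of $L^2$ contributes $\M_2(XX')+O(q^{\theta+\epsilon}R^{-1/2})$.

For $i=1,2$ and every integer $m$ we have
\begin{equation}\label{eq:gauss}
\E\,\rn^i\chi(m)\ll q^{\epsilon-1/2}.
\end{equation}
Indeed, $\sum^*\mathcal G(\chi)^i\chi(m)$ factors over the prime powers $p^k\,\|\,q$. The imprimitive characters modulo $p^k$ would contribute at most $1$. The sum over all characters is $\phi(p^k)$ times a root of unity or a Kloosterman sum, and Weil's bound applies.

The coefficients of $X$ and $X'$ have $\ell^1$ norm $O(q^{\theta/2+\epsilon})$. By \eqref{eq:gauss}, $\rn P_{q/R}$ contributes $O(q^{\theta+\epsilon}R^{-1/2})$, and $\rn^2D_j$ contributes $O(q^{\theta-1/2+\epsilon}R^{1/2})$. This settles the case $\theta<1/4$.

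Now let $q$ be prime and $1/4\le\theta<3/10$. We improve the last bound by a fourth moment argument, following Khan and Ngo \cite{KN}. Let $\mathrm{Kl}(u)=q^{-1/2}\sum_{n=1}^{q-1}\mathrm e((un+\ov n)/q)$. Then $\E\,\rn^2\ov\chi(-u)=q^{-1/2}\mathrm{Kl}(u)+O(q^{-3/2})$ for $q\nmid u$, and the error term is negligible for us. Write
\[
X=\sum_{u\bmod q}\gamma(u)\ov\chi(u),\qquad\chi(\mp1)DX'=\sum_{u'\bmod q}\gamma'(u')\ov\chi(u').
\]
We have $DX'\in\Hh(Rq^{\theta+\epsilon})\subset\Hh(q)$. By the spacing argument in Lemma~\ref{le:offdiag}, a residue class contains $O(\log^2q)$ reduced fractions $b/a$ with $ab\le q$. So $\gamma$ and $\gamma'$ have $\ell^2$ norm $O(q^\epsilon)$, and supports of size $O(q^{\theta+\epsilon})$ and $O(Rq^{\theta+\epsilon})$ respectively.

By \cite[Proposition 3.2]{FGKM}, for non-zero $u_1,\dots,u_4$ the sum $\sum_{u'}\prod_{j=1}^4\mathrm{Kl}(u_ju')$ is $O(q^{1/2})$, unless the $u_j$ are equal in pairs, when it is $O(q)$. Hence
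\[
\sum_{u'}\Big|\sum_u\gamma(u)\mathrm{Kl}(uu')\Big|^4\ll q^{1+\epsilon}+q^{1/2+2\theta+\epsilon}\ll q^{1/2+2\theta+\epsilon}.
\]
By H\"older's inequality,
\[
q^{-1/2}\sum_{u,u'}\gamma(u)\gamma'(u')\mathrm{Kl}(uu')\ll q^{\epsilon-1/2}(Rq^\theta)^{1/4}q^{1/8+\theta/2}=q^{\frac34(\theta-\frac3{10})+\epsilon}.
\]
This is a negative power of $q$, as required. \qed

\section{The one-piece case}\label{sec:Bui}

In this section we prove Theorem~\ref{thm:Bui}. Put $y=q^\theta$, and let $\mathcal I$ be the set of pairs $(u,v)$ of coprime integers with $uv\le y$ and $(uv,q)=1$. We may assume that $x_{a,b}$ is supported on $\mathcal I$.

\subsection{The quadratic form}
Following \cite[Section 6]{IS} and \cite[Section 8]{CM}, we change variables to
\[
\xi_{u,v}=\sqrt{\phi(uv)}\sum_{a,b}\frac{x_{au,bv}}{abuv},\qquad(u,v)\in\mathcal I.
\]
By M\"obius inversion this change is invertible, and $|N|_2\ll q^\epsilon\|\xi\|$, where $\|\cdot\|$ is now the norm of $\ell^2(\mathcal I)$. Put $\ell_{u,v}=1_{u=1}\mu(v)/\sqrt{\phi(v)}$. Let $J$ be the symmetric matrix on $\mathcal I$ that joins $(u,v)$ to $(nu,v)$ and to $(u,nv)$ with the entry $\Lambda(n)\sqrt{\phi(uv)/\phi(nuv)}$. Then
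\[
\M_1(N)=\langle\xi,\ell\rangle,\qquad
\M_0(|N|^2)=\frac{\phi(q)}q\Big(\sum_{u,v}(\mathcal L_q+2\nu(uv))|\xi_{u,v}|^2-\langle J\xi,\xi\rangle\Big).
\]
The second identity is the computation in \cite[Lemma 8.2]{CM}. It follows from $\log=1*\Lambda$ and the identities $g=\sum_{k\mid g}\phi(k)$ and $g\log g=\sum_{k\mid g}\phi(k)(\log k+\nu(k))$, applied to $g=(a_1,a_2)(b_1,b_2)$.

For $\lambda>0$, and $\xi'$ equal to $\xi_{nu,v}$ or $\xi_{u,nv}$, we have
\[
2|\xi_{u,v}\xi'|\sqrt{\phi(uv)/\phi(nuv)}\le\lambda|\xi_{u,v}|^2/\phi(n)+\lambda^{-1}|\xi'|^2.
\]
Taking $\lambda=1$ gives $\|J\|\le\max_{u,v}(2\log(y/uv)+\log uv)+O(1)\le2\log y+O(1)$. Let $P=\exp(\sqrt{\log q})$. Taking $\lambda=(\log q)^{1/4}$ shows that the part of $J$ in which $n$ is not a prime exceeding $P$ has norm $O((\log q)^{3/4})$. We delete that part from $J$. Since $2\theta<1$, Proposition~\ref{prop:D}(i) and Lemma~\ref{le:product} give, for some $\delta>0$,
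\[
\Psi_N=\langle\xi,\ell\rangle+O(q^{-\delta}\|\xi\|),\qquad
\Psi_{N,N}=(1+o(1))\frac{\phi(q)}q\langle(\log q-J)\xi,\xi\rangle.
\]
We shall use the standard estimate
\begin{equation}\label{eq:mertens}
\frac r{\phi(r)}\sum_{v\le x,\ (v,r)=1}\frac{\mu^2(v)}{\phi(v)}=\log x+o(\log q)\qquad(1\le x\le q,\ r\le q^{O(1)}).
\end{equation}
Maximizing over $\xi$, we obtain
\begin{equation}\label{eq:resolvent}
\sup_N\beta(N)=\frac q{\phi(q)}\langle(\log q-J)^{-1}\ell,\ell\rangle+o(1)
=\sum_{k\ge0}\frac q{\phi(q)}\frac{\langle J^k\ell,\ell\rangle}{(\log q)^{k+1}}+o(1).
\end{equation}
The $k$th term is $O((2\theta+o(1))^k)$, so we may take limits term by term.

\subsection{The moments of $J$}
Fix $k$. The number $\langle J^k\ell,\ell\rangle$ is a sum over walks of $k$ steps in $\mathcal I$ from $(1,v)$ to $(1,v')$, with $v$ and $v'$ squarefree. Each step multiplies or divides one coordinate by a prime $p>P$. Let $v^*$ be the product of the primes of $v$ that are never used. It has weight $1/\phi(v^*)$. A prime that is used in $i\ge1$ steps and divides $j$ of the two numbers $v,v'$ has weight
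\[
(1+o(1))(-1)^j(\log p)^ip^{-(i+j)/2},
\]
and $i+j$ is even. The walks with $i+j\ge4$ for some $p$ contribute $O((\log q)^{O(1)}/P)$. In the other walks, each prime that is used is of one of three kinds:
\begin{enumerate}[(1)]
\item it divides $v$ and is removed;
\item it is inserted into the second coordinate and stays there;
\item it is inserted into one of the two coordinates and later removed.
\end{enumerate}

A \emph{pattern} of order $k$ records which steps belong to primes of kinds (1) and (2), and how the other steps are paired. Give each prime the size $t=\log p/\log y$, and put $s=\log v^*/\log y$. Let $h_j$ be the total size of the primes of kinds (1)--(3) that are present after $j$ steps. The walk stays in $\mathcal I$ exactly when
\begin{equation}\label{eq:region}
s+h_j\le1\qquad(0\le j\le k).
\end{equation}
Define the \emph{volume} of a pattern as the measure of this region, using $ds$, a factor $dt$ for each prime of kind (1) or (2), and a factor $t\,dt$ for each prime of kind (3). Let $r\equiv k\pmod2$ be the number of primes of kinds (1) and (2). As all the primes exceed $P$, we may ignore the conditions that they are distinct and do not divide $q$. By Mertens' theorem and \eqref{eq:mertens},
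\begin{equation}\label{eq:patterns}
\frac q{\phi(q)}\frac{\langle J^k\ell,\ell\rangle}{(\log y)^{k+1}}\longrightarrow\sum_{\text{patterns}}(-1)^r2^{(k-r)/2}\operatorname{vol}=(-\sqrt2)^k\sum_{\text{patterns}}2^{-r/2}\operatorname{vol}.
\end{equation}

We evaluate this sum through the classical splitting and joining of cycles by the transpositions $(0\,j)$, as in the theory of Jucys--Murphy elements. Let $\pi_k=(0\,1)\cdots(0\,k)$, a cycle of length $k+1$, and put
\[
d_k(z)=\sum_\sigma z^{\cyc(\sigma)+\cyc(\sigma\pi_k)-2},
\]
where $\sigma$ runs over the permutations of $\{0,\dots,k\}$ and $\cyc$ counts cycles.

\begin{lemma}\label{le:cycles}
We have $\sum_{\mathrm{patterns}}z^r\operatorname{vol}=d_k(z)/(k+1)!$.
\end{lemma}

\begin{proof}
A \emph{configuration} of order $k$ is a permutation $\sigma$ together with numbers $x_0,\dots,x_k>0$ such that $s=1-\sum x_i>0$. For each $\sigma$ these have Lebesgue measure $1/(k+1)!$. Draw each cycle of $\sigma$ as a circle on which the point $i$ is preceded by an arc of length $x_i$.

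Passing from $\sigma\pi_{j-1}$ to $\sigma\pi_j$ cuts the circles at the points $0$ and $j$ and reconnects them the other way. So step $j$ either splits a circle off the circle through $0$, or merges the circle through $j$ into it. Regard the circles not containing $0$ as primes, with their lengths as sizes. Every such circle of $\sigma$ is merged at some step. We thus obtain a pattern with sizes satisfying \eqref{eq:region}, and $r=\cyc(\sigma)+\cyc(\sigma\pi_k)-2$.

It remains to show that this map carries Lebesgue measure to the measure that defines the volume. This is clear for $k=0$, and we use induction. A configuration of order $k$ arises from a unique one of order $k-1$, with Jacobian $1$, by placing the point $k$ on an existing circle or on a new one. The first $k-1$ steps are not affected. Looking at the circles after $k-1$ steps, we have three cases.
\begin{itemize}
\item The point lies on the circle through $0$, whose length is $1-s-h_{k-1}$. Step $k$ inserts a prime of kind (2), with measure $dt$ on $0<t<1-s-h_{k-1}$.
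\item The point lies on another existing circle, of length $t$. Step $k$ removes that prime, which changes from kind (2) to kind (3), and the measure is multiplied by $t$.
\item The point lies on a new circle of length $t<s$. This is a prime of kind (1), removed at step $k$, with measure $dt$, and $s$ is replaced by $s-t$.
\end{itemize}
Each pattern of order $k$ with sizes satisfying \eqref{eq:region} arises from exactly one of order $k-1$ in exactly one of these ways, and the measures agree.
\end{proof}

Let $\mathsf G$ be an $n\times n$ matrix of independent standard complex Gaussians. By Wick's formula, the mean of $\operatorname{Tr}(\mathsf G^*\mathsf G)^{k+1}$ is $n^2d_k(n)$. Haagerup and Thorbj\o rnsen \cite[Section 6]{HT} showed that, for $|u|<1$, the mean of $\operatorname{Tr}(\mathsf G^*\mathsf G\exp(u\mathsf G^*\mathsf G))$ is $n^2\,{}_2F_1(1-n,1-n;2;u^2)(1-u)^{-2n}$. Therefore
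\[
\sum_{k\ge0}d_k(z)\frac{u^k}{k!}=\frac{{}_2F_1(1-z,1-z;2;u^2)}{(1-u)^{2z}}
\]
for all positive integers $z$. The Taylor coefficients of both sides are polynomials in $z$, so the identity holds for $z=1/\sqrt2$ as well. By \eqref{eq:resolvent}, \eqref{eq:patterns} and Lemma~\ref{le:cycles},
\[
\sup_N\beta(N)\longrightarrow\sum_{k\ge0}\frac{(-\sqrt2)^kd_k(1/\sqrt2)}{(k+1)!}\theta^{k+1}
=\int_0^\theta\sum_{k\ge0}d_k(1/\sqrt2)\frac{(-\sqrt2\,t)^k}{k!}\,dt=\mathcal B(\theta).
\]
This proves Theorem~\ref{thm:Bui}. \qed

\end{document}
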